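\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal pluricanonical bounds for threefolds]{Optimal pluricanonical bounds for threefolds of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

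\begin{abstract}
We prove that the $240$th pluricanonical map of a smooth complex projective threefold of Kodaira dimension one is its Iitaka fibration, and that no smaller integer works for all such threefolds. We also show that the Iitaka volume is at least $1/230$, and that every multiple of $12$ from $396$ onwards gives the Iitaka fibration; the published bound was $5868$. Finally we construct a threefold, fibred by abelian surfaces, which shows that these bounds are sharp.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the optimal constants in the effective Iitaka fibration problem for threefolds of Kodaira dimension one.

Hacon and McKernan \cite{HM} conjectured that in each dimension there is an integer $m$ for which $|mK_X|$ defines the Iitaka fibration of every smooth projective variety $X$ with $\kappa(X)\geq0$. For threefolds this was completed in \cite{VZ} and \cite{Ri}, the case $\kappa=1$ being due to Fujino and Mori \cite{FM}. For higher dimensions see \cite{BZ}, and the preprint \cite{OA}, which announces the full conjecture. Much less is known about the best value of $m$. For surfaces with $\kappa=1$ the sharp thresholds are $m\geq 86$ in the analytic case \cite{Ii} and $m\geq14$ in the algebraic case \cite{KU}. For threefolds with $\kappa=1$, H.-K.~Chen \cite{Ch} proved that every $m\geq5868$ divisible by $12$ works.

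A related problem is to find the smallest \emph{Iitaka volume}, which for $\kappa(X)=1$ is $\vol(X)=\limsup P_m(X)/m$. G.~Chen, Han and Liu \cite{CHL} show that the minimum for smooth surfaces is $1/6$, and that in dimension three these volumes satisfy the descending chain condition. Our main result solves both problems.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective threefold with $\kappa(X)=1$. Let $b\in\{1,2,3,4,6\}$ be the least positive integer such that the general fibre of the Iitaka fibration has $P_b\neq0$. Then:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\vol(X)\geq 1/230$;
\item $|240K_X|$ defines the Iitaka fibration;
\item so does $|mK_X|$ for every $m\geq396$ divisible by $12$, and for every $m\geq428$ divisible by $b$.
\end{enumerate}
All four constants are optimal. In particular, no positive integer less than $240$ has property \textup{(}ii\textup{)} for every $X$.
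\end{thm}

The extremal threefold has a polynomial canonical ring, with generators of degrees $10$ and $23$. Note that the bounds given for threefolds with $\kappa=3$ ($m\geq61$, \cite{CC}) and $\kappa=2$ ($m\geq48$ divisible by $12$, \cite{Ri}) are both below $240$.

The proof runs as follows. In Section \ref{ring} we write the canonical ring of $X$ as the ring of a $\Q$-divisor on a curve. For abelian and bielliptic fibres, Section \ref{local} computes this divisor exactly from Edixhoven's jumps of N\'eron models \cite{Ed}. The resulting numerical conditions leave room for a threefold of volume $1/330$. We exclude it in Section \ref{monodromy}, using the Hodge index theorem for twisted local systems to control a monodromy matrix modulo $3$. Section \ref{bounds} bounds the volume, and Section \ref{optimal} constructs the extremal example and proves the theorem.

Several ingredients have antecedents. Proposition \ref{formula} is a form of the canonical bundle formula of \cite{FM}, phrased in the spirit of \cite{MN}. The behaviour of volume forms on N\'eron models under base change is studied by Halle and Nicaise \cite{HN}. Reciprocity between multiple fibres is the key to the bound $14$ in \cite{KU}. For K3 and Enriques fibres we use the Riemann--Roch formula, as in \cite{Ka} and \cite{Ch}.

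\medskip\noindent\emph{Notation.} Throughout, $C$ is a smooth projective curve of genus $g$ with function field $L$. Given $P\in C$ with local parameter $t$, let $L_1$ be the fraction field of the henselian local ring at $P$. Put $t_k=t^{1/k}$ and $L_k=L_1(t_k)$, and let $\calO_k$ be the valuation ring of $L_k$. The fractional part of $x$ is $\{x\}$. We often abbreviate $\vol(X)$ to $\vol$.

\section{The Canonical Ring of a Threefold of Kodaira Dimension One}\label{ring}

After a birational modification, the Iitaka fibration is a morphism $f\colon X\to C$ whose generic fibre $V$ is a minimal surface over $L$. Geometrically $V$ is abelian, bielliptic, K3 or Enriques, and $\omega_V$ has order $b$. Fix a generator $\eta$ of $H^0(V,\omega_V^b)$.

\begin{defn}
A \emph{chart of degree $k$} at $P$ is a smooth $\calO_k$-scheme $U$ with irreducible special fibre, together with an \'etale map $U_{L_k}\to V_{L_k}$. We let $b\,\nu(U)$ be the order of $\eta$ along the special fibre, as a rational section of $\omega^b_{U/\calO_k}$.
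\end{defn}

The next statement holds for any such $V$, whatever the value of $\kappa(X)$.

\begin{prop}\label{formula}
The minimum $d_P=\min_U\,(k-1+\nu(U))/k$ over all charts at $P$ exists. If $D=K_C+\sum d_PP$, then $f_*\omega_X^m=\calO_C(\fl{mD})$ for every positive multiple $m$ of $b$.
\end{prop}
\begin{proof}
For $h\in L^*$, the form $\sigma=h\,dt^m\otimes\eta^{m/b}$ has order $k\ord_Ph+m(k-1+\nu(U))$ along the special fibre of $U$. If $\sigma$ is regular near $f^{-1}(P)$ then this order is non-negative, because $U$ spreads out to a smooth threefold with a dominant rational map to $X$. Conversely, a component of $f^*P$ of multiplicity $k$ gives, after normalised base change to $\calO_k$, a chart that is \'etale over $X$ at the generic point of the component. These finitely many charts therefore detect the regularity of $\sigma$. Taking $m$ sufficiently divisible shows that one of them attains the minimum.
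\end{proof}

Thus $\vol(X)=\deg D>0$. If $C=\PP^1$ and $b\mid m$, then $|mK_X|$ defines the Iitaka fibration exactly when $\deg\fl{mD}>0$.

Put $\alpha_P=-\min_U\nu(U)/k$; this minimum is computed on a semistable reduction. The number $M=-\sum\alpha_P$ is the degree of the moduli part of the canonical bundle formula, so $M\geq0$ \cite{Fu,FM}.

\begin{lemma}\label{vanishing}
If $b\mid m$ and $(m-1)\vol>2$, then $|mK_X|$ defines the Iitaka fibration.
\end{lemma}
\begin{proof}
Let $f'\colon X'\to C$ be a minimal model, so that $K_{X'}\equiv f'^*D$. For $P,Q\in C$, the divisor $mK_{X'}-f'^*(P+Q)$ is numerically $K_{X'}$ plus the pull-back of an ample $\Q$-divisor. Koll\'ar's vanishing theorem \cite[Theorem 10.19]{Ko} says that the direct image of such a divisor has no higher cohomology. So $H^1(C,\fl{mD}-P-Q)=0$ for all $P,Q$, and $\fl{mD}$ is very ample.
\end{proof}

\section{Local Structure of Abelian and Bielliptic Fibrations}\label{local}

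Let $A$ be an abelian variety over $L_1$ with semiabelian reduction over $L_N$. For $k\mid N$, the Lie algebra of the N\'eron model over $\calO_k$ consists of the Galois invariants in the Lie algebra of the N\'eron model over $\calO_N$ \cite{Ed}. Diagonalising the Galois action, we find a basis $\eta_i$ of the invariant $1$-forms over $\calO_1$ and rational numbers $j_i\in[0,1)$, the \emph{jumps}, such that for every $k$
\begin{equation}\label{jumps}
t_k^{\fl{kj_i}}\eta_i\ \text{ is a basis of the invariant $1$-forms over }\calO_k.
\end{equation}
The jumps over $L_k$ are the $\{kj_i\}$. Jumps are invariant under isogeny, and all vanish exactly when the reduction is semiabelian. The local monodromy $T$ on $\Lambda=H_1(A,\Z)$ has eigenvalues $\exp(\pm2\pi\sqrt{-1}\,j_i)$.

For an elliptic curve, the Kodaira types $\mathrm{I}_n,\mathrm{II},\mathrm{III},\mathrm{IV},\mathrm{I}_n^*,\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$ have as their jumps the respective elements of
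\[\Theta=\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\}.\]
Now let $A$ be a surface, with jumps $j^-\leq j^+$. The characteristic polynomial of $T$ is integral. Hence either $j^\pm\in\Theta$, or $j^\pm=a^\pm/N$ with $N\in\{5,8,10,12\}$ and $a^\pm$ units modulo $N$ satisfying $a^+\not\equiv\pm a^-$. In particular $j^-+j^+$ is zero or at least $1/6$.

The group $A(L_k)$ has a divisible subgroup of finite index, so
\begin{equation}\label{H1}
H^1(L_k,A)=H^1(L_k,A_{\mathrm{tors}})=\big(\Lambda/(T^k-1)\Lambda\big)\otimes\Q/\Z.
\end{equation}
Restriction from $L_1$ to $L_k$ is induced by $1+T+\dots+T^{k-1}$.

\begin{lemma}\label{index}
Let $Y$ be an $A$-torsor over $L_1$ whose class has order $o$. There is an integer $n$, the \emph{index}, such that $Y(L_k)\neq\emptyset$ if and only if $n\mid k$. If $j^->0$ then $n=1$. If $j^-=0$ and $j^+$ has denominator $e$, then $o\mid n\mid eo$, and $n=o$ when $e\nmid o$.
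\end{lemma}
\begin{proof}
If $j^->0$ then $H^1(L_1,A)=0$. Let $j^-=0$. If $e=1$ or $e\nmid k$, the coinvariants of $T$ and of $T^k$ have the same torsion-free quotient, and restriction is multiplication by $k$. This settles the case $e=1$. In general $Y(L_k)\neq\emptyset$ implies $o\mid k$, so it also settles the case $e\nmid o$. If $e\mid o$, only multiples of $e$ can occur as $k$, and we apply the case $e=1$ over $L_e$.
\end{proof}

Define
\[\delta(Y)=\min_{n\mid k}\frac{k-1-\fl{kj^-}-\fl{kj^+}}{k}.\]
We call $Y$, or the point $P$, \emph{heavy} if $j^-+j^+\geq1$.

\begin{lemma}\label{delta}
\begin{enumerate}[\textup{(}i\textup{)}]
\item If $Y$ is heavy then $\delta(Y)=-j^-$.
\item If $Y$ is not heavy and $j^->0$, then $\delta(Y)=0$.
\item If $j^-=0$, put $u=1-j^+$ and $p=\lceil nu\rceil-1$. Then $\delta(Y)=p/n$, so
\[u-1/n\leq\delta(Y)<u\quad\text{and}\quad\delta(Y)\geq up/(p+1).\]
In particular, if $\delta(Y)>0$ then $\delta(Y)\geq u/2\geq1/12$, and if $p\geq2$ then $\delta(Y)\geq u/2+1/36$.
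\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $\fl{kj^+}\leq k-1$, we have $\delta\geq-j^-$. Equality holds at the denominator $k=q$ of $j^-$, provided that $j^+\geq1-1/q$. If $j^-\in\Theta$ then $j^-$ is $1/q$ or $1-1/q$, and this is clear. The remaining heavy pairs are
\[(\tfrac25\text{ or }\tfrac35,\ \tfrac45),\quad(\tfrac38\text{ or }\tfrac58,\ \tfrac78),\quad(\tfrac3{10}\text{ or }\tfrac7{10},\ \tfrac9{10}),\quad(\tfrac5{12}\text{ or }\tfrac7{12},\ \tfrac{11}{12}).\]
(ii) The numerator is non-negative, and it vanishes for $k=1$.

(iii) The quantity being minimised is the largest multiple of $1/k$ strictly below $u$. Among multiples $k$ of $n$, it is least for $k=n$.
\end{proof}

Let $V$ be abelian or bielliptic. A \emph{canonical cover} of $V$ over $L_k$ is the \'etale $\mu_b$-cover $Y$ defined by a generator of $H^0(V_{L_k},\omega^b)$. Any two differ by a twist by an element of $L_k^*/L_k^{*b}\cong\Z/b$, and each is a torsor under an abelian surface. We call $(k,Y)$ a \emph{soluble pair} if $Y(L_k)\neq\emptyset$. Its \emph{value} is $(1-\theta^--\theta^+)/k$, where $\theta^\pm$ are the jumps of $Y$ over $L_k$.

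\begin{prop}\label{flat}
We have $d_P=1-\alpha_P-c_P$, where $c_P$ is the greatest value of a soluble pair at $P$. Hence
\begin{equation}\label{volc}
\vol=2g-2+M+\sum_P(1-c_P).
\end{equation}
If $V$ is a torsor under an abelian surface $A$, let $\calE$ be the bundle on $C$ of invariant $1$-forms on the N\'eron model of $A$, and let $\delta_P=\delta(V_{L_1})$. Then
\begin{equation}\label{Dab}
D\sim K_C+\det\calE+\sum_P\delta_PP,
\end{equation}
where $\sim$ means that the difference is a principal divisor.
\end{prop}
\begin{proof}
For a soluble pair, the identity component of the N\'eron model of $Y$ is a chart, and \eqref{jumps} shows that it has $\nu=\theta^-+\theta^+-k\alpha_P$. Conversely, let $U$ be a chart and let $Y$ be the cover defined by $t_k^{-b\nu(U)}\eta$. It induces an \'etale cover of $U$, which contains a chart $U'$ mapping to $Y$ with $\nu(U')=\nu(U)$. By Hensel's lemma $(k,Y)$ is soluble. By the N\'eron mapping property $U'$ maps to the N\'eron model of $Y$, whose $\nu$ is therefore at most $\nu(U)$. So $d_P$ is computed by soluble pairs. The formula \eqref{Dab} follows from \eqref{jumps} and Lemma \ref{index}.
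\end{proof}

We shall also need the positivity of $\calE$. When $j_P^-<j_P^+$, the basis vector with jump $j_P^-$ spans a line in the fibre of $\calE$ at $P$, which we call the \emph{special line}.

\begin{lemma}\label{nef}
We have $\deg\calE\geq\sum_P(j_P^-+j_P^+)$. For a line subbundle $\calL\subset\calE$ we have $\deg\calE/\calL\geq\sum_Pj_P^-$. In the latter sum, $j_P^-$ may be replaced by $j_P^+$ wherever the fibre of $\calL$ is the special line.
\end{lemma}
\begin{proof}
After a base change giving semiabelian reduction, the Hodge bundle is nef \cite{Fu}. By \eqref{jumps} it is the subsheaf of the pull-back of $\calE$ spanned by the $t^{j_i}\eta_i$. The inequalities say that its determinant and its image in the pull-back of $\calE/\calL$ have non-negative degree.
\end{proof}

\section{A Restriction on the Monodromy}\label{monodromy}

This section excludes the one configuration that the numerical arguments of Section \ref{bounds} cannot.

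\begin{prop}\label{no33}
Let $A$ be an abelian surface over $\C(t)$ with $\calE\cong\calO(1)^{\oplus2}$. Suppose that its jumps are $(0,\frac23)$ at $0$ and $(\frac3{10},\frac9{10})$ at $\infty$. Then no $A$-torsor has index $33$ at $0$.
\end{prop}

By Lemma \ref{nef} the remaining jumps sum to at most $2/15$, so they vanish. A polarisation gives an alternating form $\pr{\,,}$ on $\Lambda=H_1(A_t,\Z)$ and an embedding $\calE_t\subset\Lambda_\C$. We choose its sign so that $i\pr{v,\bar v}>0$ for $0\neq v\in\calE_t$. At a puncture with local coordinate $e^{2\pi i\tau}$, we normalise the monodromy $U$ so that sections of the flat bundle are functions with $F(\tau+1)=UF(\tau)$.

At each singular point other than $0$ and $\infty$ we then have $U=1+N$, with $N^2=0$ and $\pr{v,N\bar v}\geq0$ for all $v$. If $T$ is the monodromy at $0$, the same holds for $N_0=(T^3-1)/3$. Let $v_0$ be an eigenvector of $T$ with eigenvalue $\omega=e^{2\pi i/3}$. Since the monodromy at $\infty$ has order $10$, the vector $v_0$ cannot be fixed by the monodromies at all the other finite singular points. So we may fix such a point $R$, joined to $0$ by a simple path, whose monodromy $1+N$ satisfies $Nv_0\neq0$.

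\begin{lemma}\label{hodge}
Let $x=e^{2\pi i\theta}$ with $\theta\in(\frac1{10},\frac3{10})\cup(\frac13,\frac12)$ rational. If $0<s<1$, then $x$ is not an eigenvalue of $T(1+sN)$.
\end{lemma}
\begin{proof}
Let $\mathbb W$ be the twist of $\Lambda_\C$ by the unitary local system of rank one on $\C^*$ with monodromy $x^{-1}$ at $0$. Let $H$ be the image of $H^1_c(\mathbb W)\to H^1(\mathbb W)$. By Zucker's theorem \cite{Zu}, $H$ has a Hodge decomposition, and the Hermitian form $\int\pr{\beta\wedge\bar\beta}$ is positive on $H^{1,1}$ and negative on $H^{2,0}\oplus H^{0,2}$. The space $H^{2,0}$ and the conjugate of $H^{0,2}$ consist of the square-integrable forms $t^{\pm\theta}\sigma\,dt/t$, one sign for each space, with $\sigma$ a holomorphic section of $\calE$ on $\C^*$.

We first show that there are no such forms. Write $t^{\pm\theta}\sigma=\sum t^\rho\sigma_\rho$, where the $\sigma_\rho$ are global sections of $\calE$ vanishing at $\infty$. Up to logarithmic factors, a non-zero $\sigma_\rho$ has Hodge norm $|t|^{-2/3}$ near $0$, or $1$ if it lies in the special line. Near $\infty$ its norm is $|t|^{-1/10}$, or $|t|^{-7/10}$ if $t\sigma_\rho$ lies in the special line. Square-integrability forces $0<\rho<7/10$, so there is a single term. Our choice of $\theta$ then gives $1/10<\rho<2/3$. Hence the subbundle spanned by $\sigma_\rho$ is special at both $0$ and $\infty$. Lemma \ref{nef} now gives $1\geq\frac23+\frac9{10}$, which is absurd. Thus $H=H^{1,1}$ is positive definite.

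Suppose that $x^{-1}Tv'=v$, where $v\neq0$ and $v'=(1+sN)v$. As $x$ is not an eigenvalue of $T$, we have $Nv\neq0$, so $\pr{v,N\bar v}>0$. Let $\gamma$ be a simple anticlockwise loop through $R$ that encloses the chosen path to $0$ and no other singular point. We may assume that it leaves $R$ along $\operatorname{Re}\tau=0$ and returns along $\operatorname{Re}\tau=1/2$. Parallel transport along $\gamma$ is $(x^{-1}T)^{-1}$. So $\mathbb W$ has a flat section along $\gamma\setminus\{R\}$ equal to $v$ on the first ray and to $v'$ on the second.

Multiply this section by the differential of a smooth step function across $\gamma$, taken to depend only on $\operatorname{Re}\tau$ near $R$. We obtain a closed form $\beta$ with $\pr{\beta\wedge\bar\beta}=0$. Near $R$ we have $\beta=dF$, where over one period $F$ moves along straight segments through the values
\[w=-sv,\qquad w+v,\qquad w+v-v'=(1+N)w.\]
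Let $\psi$ be a cut-off function equal to $1$ near $R$. Then $\beta'=\beta-d(\psi F)$ has compact support, and Stokes' theorem gives
\[\int\pr{\beta'\wedge\bar\beta'}=\oint\pr{F,d\bar F}=\pr{w+\tfrac12v,\bar v}-\pr{w+v-\tfrac12v',\bar v'}=-s(1-s)\pr{v,N\bar v}.\]
This is negative, contradicting the positivity of $H$.
\end{proof}

\begin{lemma}\label{rank}
The reduction of $T-1$ modulo $3$ has rank $3$.
\end{lemma}
\begin{proof}
The matrix $T(1+sN)$ is symplectic and $N$ has rank at most $2$. So, with $y=x+x^{-1}$,
\[x^{-2}\det\big(x-T(1+sN)\big)=q(y)+s\ell(y)+s^2\Delta,\qquad q(y)=(y+1)(y-2),\]
where $\Delta\in\Z$ and $\ell\in\Z[y]$ has degree at most $1$. Explicitly,
\begin{equation}\label{ell}
x^2\ell(y)=-\tr\big(\adj(x-T)\,TN\big).
\end{equation}
For $x=\omega$ the adjugate is a non-zero multiple of the eigenprojection onto $\C v_0$. So $\ell(-1)$ is a non-zero multiple of $\pr{Nv_0,\bar v_0}$, and $\ell(-1)\neq0$.

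For $x=1$ the adjugate is $3N_0$, so $\ell(2)=-3\tr(N_0N)$. Both $N_0$ and $N$ are sums of maps $N_a=\pr{\,\cdot\,,a}a$ with $a$ real, and $\tr(N_aN_{a'})=-\pr{a,a'}^2$. Hence $\ell(2)\geq0$.

Let $|x|=1$ and $q(y)\neq0$, and put $S=(x-T)^{-1}T$. The adjoint of $S$ for the form $\pr{v,\bar w}$ is $-1-S$, and the image of $N$ is isotropic. It follows that $SN$ is self-adjoint for the positive definite form $\pr{v,N\bar w}$ on $\Lambda_\C/\ker N$. Therefore
\[q(y)+s\ell(y)+s^2\Delta=q(y)\det(1-sSN)=q(y)(1-s\xi_1)(1-s\xi_2)\]
with $\xi_1,\xi_2$ real. By Lemma \ref{hodge} and continuity, $\xi_1,\xi_2\leq1$ for $-2<y<-1$ and for $\varphi'\leq y\leq\varphi$, where $\varphi,\varphi'=(1\pm\sqrt5)/2$.

On the first interval $q>0$ and $-\ell=q\cdot(\xi_1+\xi_2)\leq2q$. Letting $y\to-1$ gives $\ell(-1)\geq0$. Hence $\ell(-1)>0$, and $\ell$ is positive on $(-1,2)$.

At $y=\varphi$ and $y=\varphi'$ we have $q=-1$, so $\xi_1+\xi_2=\ell(y)$ and $\xi_1\xi_2=-\Delta$. If $\Delta\geq0$, then $\ell(\varphi)$ and $\ell(\varphi')$ lie in $(0,1]$. Their product is an integer, so $\ell$ is the constant $1$. If $\Delta<0$, then $\xi_1,\xi_2\in(0,1]$ have product at least $1$, so $\ell$ is the constant $2$. In both cases $3\nmid\ell(2)$, and \eqref{ell} shows that $\adj(1-T)$ is non-zero modulo $3$.
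\end{proof}

\begin{proof}[Proof of Proposition \ref{no33}]
Put $T'=T^{11}$. Since $T$ is unipotent modulo $3$, the matrix $T'-1$ also has rank $3$ modulo $3$. Let $\Lambda'$ be the torsion-free quotient of $\Lambda/(T'^3-1)\Lambda$. It has rank at least $3$, because $N_0$ has rank at most $1$. By Nakayama's lemma $\Lambda'\otimes\Z_3$ is a cyclic module over $\Z_3[T']/(T'^3-1)$, so it is free. By \eqref{H1}, the kernel of $H^1(L_{11},A)\to H^1(L_{33},A)$ is the Tate cohomology group $\hat H^{-1}(\Z/3,\Lambda'\otimes\Q/\Z)$, which therefore vanishes. So a torsor with a point over $L_{33}$ already has one over $L_{11}$.
\end{proof}

\section{Bounding the Iitaka Volume}\label{bounds}

We prove the following statement, taking each type of fibre in turn.

\begin{prop}\label{cases}
If $\kappa(X)=1$, then one of the following holds.
\begin{enumerate}[\textup{(}A\textup{)}]
\item $\vol\geq1/96$.
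\item $C=\PP^1$, $\vol\geq1/180$, and $120d_P\in\Z$ for all but at most one $P$.
\item $C=\PP^1$, $\vol\geq1/220$, and $D$ has at most two non-integral coefficients, one of which has denominator $8$ or $10$.
\item $C=\PP^1$, $b=1$ and $D\sim\frac7{23}Q-\frac3{10}P$ for distinct points $P,Q$.
\end{enumerate}
\end{prop}

We use freely that a positive number of the form $-2+\sum(1-1/n_i)$ is at least $1/42$.

For abelian or bielliptic fibres we may assume $C=\PP^1$. Indeed, if $g\geq1$ then all terms of \eqref{volc} are non-negative, and each $1-c_P$ is zero or at least $1/6$. If all of these vanish, then every $d_P$ is computed in degree $1$ and $bD$ is integral. Either way $\vol\geq1/6$.

\subsection{Abelian Fibres}

Write $\calE=\calO(a)\oplus\calO(a')$ with $a\leq a'$, and let $x$ be the sum of $j_P^-$ over the heavy points. By Lemma \ref{nef}, $0\leq x\leq a$. Let $Q_1,\dots,Q_r$ be the points with $\delta>0$, with invariants $\delta_i=p_i/n_i$ and $u_i$ as in Lemma \ref{delta}(iii). Then
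\begin{equation}\label{volab}
\vol=(a'-2)+(a-x)+\sum\delta_i.
\end{equation}

\begin{lemma}\label{one}
If $\vol=\delta_i-z$ with $qz\in\Z$, then $u_i>z$ and $\vol\geq(u_i-z)/(q+1)$. For $q=12$, $5$, $8$ this gives $\vol\geq1/156$, $1/180$, $1/216$ respectively.
\end{lemma}
\begin{proof}
We have $\vol\geq1/(qn_i)$, so $\vol\geq u_i-z-1/n_i\geq u_i-z-q\vol$. In the three cases, $u_i-z$ is at least $1/12$, $1/30$ and $1/24$.
\end{proof}

\emph{Case $a'\geq2$.} All terms in \eqref{volab} are non-negative. If $r>0$ then $\vol\geq1/12$. If $r=0$ then $120D$ is integral and (B) holds.

\emph{Case $(a,a')=(0,0)$.} All jumps vanish, so $\vol=-2+\sum(1-1/n_i)\geq1/42$.

\emph{Case $(a,a')=(0,1)$.} Here every $j_P^-$ is zero and $\sum j_P^+\leq1$. So $r\geq2$ and
\[\vol=\sum\delta_i-1\geq\tfrac12(r-3)+\sum(\delta_i-\tfrac12u_i).\]
If $r\geq3$, then $\vol\geq1/36$ unless $r=3$ and all $p_i=1$. In that case $\vol=\sum1/n_i-1$ with $2\leq n_i\leq12$, which is at least $1/30$.

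Let $r=2$, with $u_1\leq u_2$. If some $n_i\leq6$, Lemma \ref{one} with $q=5$ or $12$ gives (B). Assume $n_1,n_2\geq7$. The number $s=u_1+u_2-1$ is a positive multiple of $1/12$, and
\[\vol\geq s-1/n_1-1/n_2.\]
If $s\geq1/3$ then $\vol\geq1/21$. Otherwise $u_1<1$, and every point other than $Q_1,Q_2$ has $j^+\leq1/4$ and $\delta=0$, hence index $1$.

The space $H^0(\calE^\vee)\cong\C$ is the Lie algebra of the $L/\C$-trace of $A$. So $A$ maps onto a constant elliptic curve $E_0$ with connected kernel. The local invariants of the induced $E_0$-torsor are torsion points of $E_0$ with sum zero, so those at $Q_1$ and $Q_2$ have the same order $o$. In particular $o\mid n_2$. If $u_i<1$, then \eqref{H1} shows that $H^1(L_1,A)\to H^1(L_1,E_0)$ is bijective at $Q_i$, and Lemma \ref{index} gives $n_i/o\in\{1,2,3,4,6\}$.

If $u_2<1$, it follows that $1/n_1+1/n_2\leq7/\operatorname{lcm}(n_1,n_2)\leq7\vol$, so $\vol\geq s/8\geq1/96$. If $u_2=1$, then $\vol\geq1/(6n_2)$ and $\vol=\delta_1-1/n_2\geq1/12-6\vol$, so $\vol\geq1/84$.

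\emph{Case $(a,a')=(1,1)$.} Now $\vol=\sum\delta_i-x$, so $r\geq1$. The jumps sum to at most $2$, so there are at most two heavy points. If there are none, then $\vol\geq1/12$.

If there are two, both have $j^-+j^+=1$, so $12x\in\Z$, and all other jumps vanish. For $r=1$, Lemma \ref{one} gives (B). For $r\geq2$, the volume is the sum of $1-x$ and $\sum(1-1/n_i)-1$, each of which is zero or at least $1/12$.

Suppose that there is one heavy point $P$, with jumps $j^-=x$ and $j^+$. Then
\[\vol\geq\tfrac12(r-2)+\tfrac12(j^+-j^-)+\sum(\delta_i-\tfrac12u_i).\]
If $r\geq2$, then $\vol\geq1/36$ unless $r=2$, $j^+=j^-$ and $p_1=p_2=1$. In that case $12x\in\Z$ and $1/n_1+1/n_2>x\geq1/2$. So some $n_i\leq3$, and Lemma \ref{one} with $q=12$ gives (B).

Finally let $r=1$. Lemma \ref{one} gives (B) or (C) unless $x$ has denominator $10$. In that case it gives (C) whenever $u_1-x\geq1/20$, which leaves only $x=3/10$ and $u_1=1/3$. Write $n_1=3p_1+\epsilon$ with $\epsilon\in\{1,2,3\}$, and put $\mu=p_1-3\epsilon$. Then
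\[n_1=10\epsilon+3\mu,\qquad\vol=\frac{\mu}{10\,n_1}.\]
This is at least $1/180$ unless $\mu=1$ and $n_1\in\{23,33\}$. Proposition \ref{no33} excludes $n_1=33$, and $n_1=23$ is case (D).

\subsection{Bielliptic Fibres}

Geometrically $V=(E_1\times E_2)/G$, where $G\subset E_1$ is a finite group of exponent $b$. The curve $E_1=\operatorname{Aut}^0V$ is defined over $L$, as is the Albanese map $V\to W$ to a torsor under $E=E_1/G$. The quotient $V/E_1$ is a conic, so by Tsen's theorem $V$ contains an $E_1$-torsor $Z$ with $Z/G=W$. Let $j_P$ be the jump of $E$ at $P$, and let $\chi\geq0$ be the degree of the bundle of invariant forms on its N\'eron model.

A canonical cover $Y$ is pulled back from a $\mu_b$-cover $W'\to W$, and the Jacobian of $W'$ has a rational point of order $b$. The abelian surface acting on $Y$ is isogenous to $E\times E_Y$, where $E_Y$ is a form of $E_2$. Twisting $Y$ twists $E_Y$ through $\mu_b\subset\operatorname{Aut}E_2$, and so changes its jump by a multiple of $1/b$. It follows that $12\alpha_P\in\Z$ and that
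\[M=\chi-\sum j_P+M_2,\]
where $12M_2$ is the degree of the $j$-invariant of $E_2$. If $b>2$ then $M_2=0$. If $b=4$, the jump of $E_Y$ lies in $\frac14\Z$. Put $q=8$ if $b=4$, and $q=12$ otherwise.

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If $E$ has good reduction over $L_k$, then at most one twist of $W'\to W$ has an $L_k$-point.
\end{itemize}
Indeed, $E(L_k)$ is divisible, so a twist with a point surjects onto $W(L_k)$, whilst distinct twists have disjoint images.

\begin{lemma}\label{additive}
If $j_P>0$ then $qc_P\in\Z$.
\end{lemma}
\begin{proof}
Write $j=j_P$. Under additive reduction, torsion injects into the component group. So $b=2$ and $4j\in\Z$, or $b=3$ and $3j\in\Z$, or $b=4$ and $j=1/2$. Since $H^1(L_1,E_1)=0$, the curve $Z$ has an $L_1$-point. Hence there is a soluble pair $(1,Y_0)$. Let $\theta_0$ be the jump of $E_{Y_0}$.

Any canonical cover $Y$ over $L_1$, with jumps $j$ and $\theta$, becomes isomorphic to $Y_0$ over $L_b$, so its index divides $b$. The greatest value of its soluble base changes is $1-j-\theta-\delta(Y)$. By Lemma \ref{delta} this is a positive multiple of $1/q$. In particular $c_P\geq1/12$.

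Let $(k,Y)$ be a soluble pair that is not a base change from $L_1$. Then $\gcd(k,b)>1$, and $E$ has bad reduction over $L_k$ by $(*)$. So $b$ and $k$ are even. The value of the pair is $(1-\{kj\}-\theta)/k$, with $\theta\equiv k\theta_0$ modulo $1/b$. For $k=2$ this is a multiple of $1/q$.

For $k\geq4$ we show that the value is at most that of some base change from $L_1$. If $j\neq1/2$, then $k\equiv2\pmod4$ and the value is at most $1/12$. If $j=1/2$, the pair $(2,Y_0)$ has value $(1-\{2\theta_0\})/2$, which is at least $1/4$ unless $\{2\theta_0\}=2/3$. In that case $(2,Y_0)$ has value $1/6$ and $b=2$. The value of $(k,Y)$ is then also at most $1/6$, because either $k\geq6$, or $k=4$ and $\theta\geq1/3$.
\end{proof}

\emph{Case $\chi\geq1$.} By \eqref{volc},
\[\vol=\chi-2+M_2+\sum\gamma_P,\qquad\gamma_P=1-j_P-c_P.\]
We have $\gamma_P\geq0$, since $1-\{kj\}\leq k(1-j)$. Call $P$ \emph{multiple} if $j_P=0$ and $c_P$ is not attained with $k=1$. At such a point $\gamma_P=1/2$ or $\gamma_P\geq7/12$. At all other points $q\gamma_P\in\Z$.

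If $\chi\geq2$, or if there are at least two multiple points, then $\vol$ is a sum of terms that are zero or at least $1/12$. If there is no multiple point, then $q\vol\in\Z$. Otherwise $\vol=s-(1-\theta)/k$, with $qs,q\theta\in\Z$ and $s>0$. As in Lemma \ref{one}, this gives $\vol\geq s/(q+1)\geq1/156$. Moreover $24d_P\in\Z$ away from the multiple point, so (B) holds.

\emph{Case $\chi=0$.} Now $E$ is constant. The local invariants of $W$ sum to zero, so each of their orders $m_P$ divides the least common multiple of the others.

Fix $P$ and write $m=m_P$. By $(*)$, every soluble pair at $P$ is a base change of a single canonical cover $Y$ over $L_m$, so $c_P\leq1/m$. The local class of $Z$ is killed by $bm$, so $V(L_{bm})\neq\emptyset$ and the index of $Y$ divides $b$. Let $\nu\in\frac1b\Z$ be the order of $\eta^{1/b}$ on the N\'eron model of the abelian surface acting on $Y$. Then \eqref{jumps} gives $md_P=m-1+\nu+\delta(Y)$. Hence $bm_Pd_P\in\Z$.

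If $\sum(1-1/m_P)>2$, then $\vol\geq1/42$. Otherwise the divisibility condition leaves two possibilities. The first is that the $m_P$ have least common multiple at most $6$, and then $\vol\geq1/36$. The second is that exactly two of them exceed $1$, with common value $m$. Then $\vol\geq1/(bm)$ and $\vol\geq s-2/m$, where $s>0$ is the sum of $M_2$ and the other terms $1-c_P$. We have $s\geq1/12$, and $s\geq1/6$ if $b>2$. So $\vol\geq s/(2b+1)\geq1/78$.

\subsection{K3 and Enriques Fibres}

Only a rough bound is needed here, and we show that $\vol\geq1/84$. For Enriques fibres $\chi(\calO_X)=1-g$. For K3 fibres $\chi(\calO_X)=2-2g-\deg f_*\omega_{X/C}$, and this degree is non-negative.

If $\chi(\calO_X)=2$, we may take $\eta$ to be a global generator of $f_*\omega_{X/C}\cong\calO_{\PP^1}$, so that $0\leq d_P<1$. A chart computing $d_P$ then has $\nu\leq0$ and $\alpha_P\geq-\nu/k$. As $M\geq0$, we must have $\nu=0$ and $d_P=1-1/k$. So $\vol\geq1/42$.

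Otherwise, let $\{(b_i,r_i)\}$ be the basket of a minimal model, with $\gcd(b_i,r_i)=1$. Put $r=\operatorname{lcm}(r_i)$, $w(n)=n-1/n$ and $\Sigma=\sum w(r_i)$. On this model $K$ is numerically $\vol$ times a fibre, so $K\cdot c_2=24\vol/b$. Reid's formulae \cite[\S10]{Re} for $\chi(\calO)$, $\chi(2K)$ and $\chi(rK)$ give
\[\Sigma=24\chi(\calO_X)+24\vol/b,\qquad\sum\frac{b_i(r_i-b_i)}{2r_i}\in\Z,\qquad2r\vol\in\Z.\]
If $\chi(\calO_X)\leq0$, the first of these shows that $\vol\geq1/16$.

Suppose that $\chi(\calO_X)=1$ and $\vol<1/84$. Then $24<\Sigma<24+\frac27$ and $r>42$. By the second formula, each prime power exactly dividing $r$ divides at least two of the $r_i$. Since $w(nn')\geq w(n)+w(n')$ for coprime $n,n'$, the sum of $w$ over these prime powers is less than $12+\frac17$. With $r>42$, the prime powers can only be $3,4,5$. Two occurrences of each contribute $22+\frac{13}{30}$ to $\Sigma$. An index $2$ adds $3/2$ to this. A further occurrence of $3$, $4$ or $5$, or any index greater than $5$, adds at least $8/3$. So $\Sigma<24$ or $\Sigma>25$, a contradiction.

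This completes the proof of Proposition \ref{cases}.

\section{An Optimality Result}\label{optimal}

It remains to show that case (D) occurs, and to deduce the theorem.

\begin{prop}\label{example}
There is a smooth projective threefold $X_0$, fibred by abelian surfaces over $\PP^1$, with $D=\frac7{23}[0]-\frac3{10}[\infty]$. Its canonical ring is a polynomial ring on two generators of degrees $10$ and $23$.
\end{prop}
\begin{proof}
Let $A$ be the Jacobian of the genus two curve
\[y^2=t(x^5+tx^2+t^2)\]
over $\C(t)$. The quintic has discriminant $t^7(108+3125t)$. So over $\C^*$ there is one singular fibre, at a point $R$, and it has a single node. The forms $\eta_1=t\,dx/y$ and $\eta_2=x\,dx/y$ are a basis of $\calE$ over $\C^*$.

At $0$, put $x=t^{1/3}\xi$ and $y=t^{4/3}\zeta$. The curve becomes $\zeta^2=\xi^5+\xi^2+t^{1/3}$, which has stable reduction, and
\[d\xi/\zeta=\eta_1,\qquad\xi\,d\xi/\zeta=t^{2/3}\eta_2.\]
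So $\eta_1,\eta_2$ is a basis of $\calE$ at $0$, with jumps $0$ and $2/3$.

At $\infty$, put $x=t^{2/5}\xi$ and $y=t^{3/2}\zeta$. The curve becomes $\zeta^2=\xi^5+t^{-1/5}\xi^2+1$, which has good reduction, and
\[d\xi/\zeta=t^{-9/10}\,t\eta_1,\qquad\xi\,d\xi/\zeta=t^{-3/10}\,t\eta_2.\]
So $t\eta_1,t\eta_2$ is a basis at $\infty$, with jumps $9/10$ and $3/10$. In particular $dt\otimes(\eta_1\wedge\eta_2)$ trivialises $\omega_{\PP^1}\otimes\det\calE$.

The group $\pi_1(\C^*\setminus\{R\})$ is free on loops around $0$ and $R$. Define a cocycle with values in $A[23]$ as follows. It is zero on the loop around $R$. On the loop around $0$ it is any element with non-zero image in $(\Lambda/(T-1)\Lambda)\otimes\Q/\Z$; one exists because $T$ has eigenvalue $1$. Let $V$ be the resulting $A$-torsor, and let $X_0$ be a smooth projective model of $V$.

The local class of $V$ has order $23$ at $0$ and is trivial elsewhere. By Lemma \ref{index} the index at $0$ is $23$. Lemma \ref{delta} gives $\delta_0=7/23$, $\delta_\infty=-3/10$ and $\delta_P=0$ otherwise, which determines $D$. The canonical ring thus has a monomial basis indexed by the integer pairs $(m,i)$ with $3m/10\leq i\leq7m/23$. This monoid is freely generated by $(10,3)$ and $(23,7)$, as $10\cdot7-23\cdot3=1$.
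\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{cases}, since $\frac7{23}-\frac3{10}=\frac1{230}$. We check (ii) and (iii) in each case of that proposition.

In case (A), Lemma \ref{vanishing} applies to all multiples $m\geq194$ of $b$. In case (B) it applies for $m\geq362$, and $\deg\fl{240D}=\fl{240\vol}>0$.

In case (C), let $d_P$ be the coefficient with denominator $8$ or $10$. Then
\[\deg\fl{mD}>m/220-1-\{md_P\}.\]
The fractional part is at most $9/10$, is at most $4/5$ when $12\mid m$, and vanishes for $m=240$. So the right-hand side is non-negative for all the stated values of $m$.

In case (D), $P_m(X)=P_m(X_0)$ is the number of ways of writing $m=10i+23i'$ with $i,i'\geq0$. This is at least $2$ exactly when $m-230$ lies in the semigroup generated by $10$ and $23$. That semigroup contains every integer from $198$ onwards, together with $10$, $166$, $178$ and $190$. This covers $m\geq428$ and $m=240,396,408,420$, and so proves (ii) and (iii).

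For optimality, $X_0$ has $b=1$, volume $1/230$ and $P_{384}=P_{427}=1$. Finally, suppose that $|mK_X|$ defines the Iitaka fibration for every $X$ with $\kappa(X)=1$. The products of a curve of genus two with bielliptic surfaces having $b=3$ and $b=4$ show that $12\mid m$. The threefold $X_0$ shows that $m\geq230$. Hence $m\geq240$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BZ} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016).
\bibitem{CHL} G.~Chen, J.~Han and W.~Liu, \emph{On the Iitaka volumes of log canonical surfaces and threefolds}, arXiv:2407.07391.
\bibitem{Ch} H.-K.~Chen, \emph{Threefolds of Kodaira dimension one}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 745--776.
\bibitem{CC} J.~A.~Chen and M.~Chen, \emph{Explicit birational geometry of 3-folds and 4-folds of general type, III}, Compos. Math. \textbf{151} (2015).
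\bibitem{Ed} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992).
\bibitem{FM} O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. \textbf{56} (2000).
\bibitem{Fu} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978).
\bibitem{HM} C.~Hacon and J.~McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006).
\bibitem{HN} L.~H.~Halle and J.~Nicaise, \emph{Motivic zeta functions of abelian varieties, and the monodromy conjecture}, Adv. Math. \textbf{227} (2011).
\bibitem{Ii} S.~Iitaka, \emph{Deformations of compact complex surfaces, II}, J. Math. Soc. Japan \textbf{22} (1970).
\bibitem{KU} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. \textbf{272} (1985).
\bibitem{Ka} Y.~Kawamata, \emph{On the plurigenera of minimal algebraic 3-folds with $K\equiv0$}, Math. Ann. \textbf{275} (1986).
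\bibitem{Ko} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.
\bibitem{MN} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).
\bibitem{OA} OpenAI, \emph{Uniform pluricanonical Iitaka fibrations}, preprint, 2026, github.com/openai/math.
\bibitem{Re} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987).
\bibitem{Ri} A.~T.~Ringler, \emph{On a conjecture of Hacon and McKernan in dimension three}, arXiv:0708.3662.
\bibitem{VZ} E.~Viehweg and D.-Q.~Zhang, \emph{Effective Iitaka fibrations}, J. Algebraic Geom. \textbf{18} (2009).
\bibitem{Zu} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979).
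\end{thebibliography}

\end{document}
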